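\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\mom}{\mathfrak{m}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Log}{Log}
\def\el{{\underline \ell}} \def\p{{\underline p}} \def\q{{\underline q}}
\def\x{{\underline x}} \def\y{{\underline y}} \def\z{{\underline z}}
\def\0{{\underline 0}}

\begin{document}
\parskip=2mm
\parindent=0mm

\title[A short proof of the quenched FCLT in 2d random sceneries]
{A short proof of the quenched functional CLT \\ in 2d random sceneries}
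\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the quenched functional central limit theorem (FCLT) of
G.~Cohen and J.-P.~Conze for a random field summed along almost every path of a planar
random walk. It covers, under the original hypotheses, iid sceneries of finite variance,
their moving averages, and fields generated by commuting automorphisms of a torus.
The self-intersection estimates are derived from the local limit theorem.
The independent case needs no truncation. In the algebraic case, Cramer's rule takes
the place of both the theorem on $S$-unit equations and mixing of all orders.
\end{abstract}

\maketitle
\tableofcontents

\section*{\bf Introduction}

Consider a centered, square integrable, strictly stationary real random field (r.f.)
$X=(X_\el)_{\el\in\Z^2}$ on a probability space $(E,\mu)$, and a centered random walk
(r.w.) $(Z_n)$ in $\Z^2$, of finite variance, on a second space
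$(\Omega,\PP)$.\footnote{Points of $\Z^2$ are underlined, $\el=(\ell^1,\ell^2)$, and
$|\el|$ is the maximum norm. We write $\E$ and $\E_\mu$ for the expectations under $\PP$
and $\mu$, and $\|\cdot\|_r$ for the norm of $L^r(\mu)$. The letter $C$ denotes constants
which may change from line to line.}
The quenched FCLT is the statement that, for $\PP$-a.e.\ fixed $\omega$, the process
$$Y_n(t)=\frac1{\sqrt{n\ln n}}\sum_{0\le k<\lfloor nt\rfloor}X_{Z_k(\omega)},
\qquad t\in[0,1],$$
converges in law under $\mu$ to a Brownian motion.

For an iid field, convergence under $\PP\times\mu$ is due to Bolthausen \cite{Bo89}.
Convergence for a fixed scenery, which is a different question, is treated in
\cite{GPS14}. Cohen and Conze obtained a quenched CLT for algebraic actions in
\cite{CC17}. They then proved the quenched FCLT for iid fields, for moving averages and
for commuting toral automorphisms \cite[Theorems 2.2, 4.1 and 6.3]{CC19}. These are the
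three theorems that we prove here. We do not discuss the variant for the Lorentz process
which is sketched in \cite{CC19}.

The proofs in \cite{CC19}, and in its extended version \cite{CC21}, start from the known
laws of large numbers for self-intersections \cite{Le93,CC17} and carry them to other
time intervals by means of return times of the shift. In the independent case, tightness
comes from an inequality of Newman and Wright \cite{NW81}, fourth moments and a truncation,
on a subdivision depending on $\omega$. The algebraic case uses a two-scale application of
M\'oricz's inequality \cite{Mo76}, mixing of all orders \cite{SW93} and the finiteness
theorem for $S$-unit equations \cite{ESS02}. The last two results rest on the subspace
theorem.

Three observations allow us to dispense with most of this.

-- The convergence of one random series, indexed by dyadic intervals, controls the
self-intersections in all time intervals at once, cross terms included.

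-- In the independent case, a maximal inequality with a first moment on its right side
turns convergence of the increments directly into tightness. A moving average yields,
up to a uniformly small error, a multiple of the same process.

-- In the algebraic case, finiteness of the set of solutions of a unit equation is far more
than is needed. It is enough to have a power of $\ln L$ as a bound in a box of side $L$,
and this follows from Cramer's rule. The bound is uniform in the coefficients, so that no
approximation by trigonometric polynomials is required.

We rely only on textbook results, chiefly the local limit theorem, Lindeberg's theorem,
the method of moments and the usual criterion for weak convergence of processes.
Several of the arguments adapt classical ones, and their origin is indicated where they
occur.

Section \ref{secRW} contains the estimates on the walk. Independent sceneries are treated
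in Section \ref{secInd} and moving averages in Section \ref{secMA}.
Section \ref{secCum} gives a condition on cumulants which implies the FCLT,
and Section \ref{secAlg} checks it for toral automorphisms.

\section{\bf Self-intersections of the r.w. and variance}\label{secRW}

\subsection{\bf The random walk}

Let $Z_0=\0$ and $Z_n=\zeta_0+\dots+\zeta_{n-1}$, where the steps $\zeta_i\in\Z^2$ are
iid and centered, with finite nonsingular covariance matrix $\Sigma$. The walk is assumed
aperiodic: the support of $\zeta_0$ generates the group $\Z^2$. Put
$$C_0=(\pi\sqrt{\det\Sigma})^{-1},\qquad b_n=\sqrt{n\ln n},\qquad
g_n(\p)=\sum_{0\le k<n}\PP(Z_k=\p).$$

The differences of points of the support generate a subgroup $\Lambda$ of finite index $h$.
If $\z$ is a point of the support, its class generates $\Z^2/\Lambda$, and
$Z_k\in k\z+\Lambda$. The local limit theorem (\cite[\S7]{Sp64}; this form is recalled in
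\cite{CC17}) says that, uniformly in $\p\in k\z+\Lambda$,
$$k\,\PP(Z_k=\p)=\tfrac12\,h\,C_0\,e^{-\langle\Sigma^{-1}\p,\,\p\rangle/2k}+o(1).$$
A given $\p$ lies in $k\z+\Lambda$ for exactly one class of $k$ modulo $h$. Hence
\begin{equation}\label{LLT}
\sup_\p\PP(Z_k=\p)\le\frac C{k+1},\qquad
g_n(\p)\sim\tfrac12\,C_0\ln n\ \text{ for each }\p.
\end{equation}

\subsection{\bf Self-intersections in all time intervals}

Time intervals $I,J$ consist of nonnegative integers, and $|I|$ is the cardinality of $I$.
Omitting $\omega$ from the notation, we put
\begin{gather*}
w(I,\el)=\#\{k\in I:Z_k=\el\},\qquad w_n(\el)=w([0,n[,\el),\\
V(I,J,\p)=\#\{(u,v)\in I\times J:Z_u-Z_v=\p\}=\sum_\el w(I,\el+\p)\,w(J,\el).
\end{gather*}
We abbreviate $V(I,\p)=V(I,I,\p)$ and $V(I)=V(I,\0)$. The law of $V(I,\p)$ depends on $I$
only through $|I|$.

The estimates of the next lemma are known (see \cite{Bo89,DU11,CC17}). We prove them by
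the halving method of Varadhan and Le Gall (see \cite{LG86,BCR06}).

\begin{lem}\label{lemVar}
For each $\p$, we have $\E V([0,m[,\p)\sim C_0\,m\ln m$ and $\Var V([0,m[,\p)\le Cm^2$.
\end{lem}

\begin{proof}
The mean is $\sum_{k=1}^m(g_k(\p)+g_k(-\p))-m1_{\p=\0}$, so the first claim follows from
(\ref{LLT}).

Let $F(\x,\y)=\E[w_m(\x)w_m(\y)]$. Ordering the two visits, we get
$$F(\x,\y)\le g_m(\x)\,g_m(\y-\x)+g_m(\y)\,g_m(\x-\y).$$
By (\ref{LLT}), the law of $Z_k$ has $\ell^2$-norm at most $C(k+1)^{-1/2}$. Therefore
$\|g_m\|_{\ell^2}\le C\sqrt m$ and $\|F\|_{\ell^2}\le2\|g_m\|_{\ell^2}^2\le Cm$.

For $m\ge2$, put $a=\lfloor m/2\rfloor$, $I=[0,a[$ and $J=[a,m[$. Then
$$V([0,m[,\p)=V(I,\p)+V(J,\p)+V(I,J,\p)+V(I,J,-\p).$$
The sequences $(Z_a-Z_{a-k})_{0\le k\le a}$ and $(Z_{a+k}-Z_a)_{k\ge0}$ are independent
walks with the same step distribution as $Z$. So the first two terms are independent, and
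$$\E\big[V(I,J,\p)^2\big]\le\sum_{\x,\y}F(\x,\y)\,F(-\p-\x,-\p-\y)
\le\|F\|_{\ell^2}^2\le Cm^2.$$
The same bound holds for $-\p$. Let $s_j$ be the largest standard deviation of
$V([0,m[,\p)$ for $m\le2^j$. We have shown that $s_{j+1}\le\sqrt2\,s_j+C2^j$.
As $s_0=0$, this gives $s_j=O(2^j)$.
\end{proof}

For $j\ge1$ and $0\le i\le j$, let $\cD(j,i)$ be the partition of $[0,2^j[$ into $2^i$
intervals of length $2^{j-i}$.

\begin{prop}\label{propRW}
For $\omega$ in a set $\Omega_0$ of probability $1$, the following properties hold.

{\rm(a)} For each $\p$, uniformly over the intervals $I,J\subset[0,n[$,
$$V(I,J,\p)=C_0\,|I\cap J|\,\ln n+o(n\ln n).$$

{\rm(b)} $\sum_{Q\in\cD(j,i)}V(Q)^2\le C(\omega)\,2^{-i/2}(j2^j)^2$ for all $i,j$.

{\rm(c)} $\max_\el w_n(\el)=O(n^\varepsilon)$ for each $\varepsilon>0$, and $|Z_n|=O(n)$.
\end{prop}

\begin{proof}
By Lemma \ref{lemVar}, the series
\begin{equation}\label{series}
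\sum_{j\ge1}\ \sum_{i=0}^j\ \frac{2^{i/2}}{(j2^j)^2}
\sum_{Q\in\cD(j,i)}\big(V(Q,\p)-\E V(Q,\p)\big)^2
\end{equation}
has mean at most $C\sum_{j,i}j^{-2}2^{-i/2}<\infty$. So, almost surely, it converges for
every $\p$.

(a) Fix $i$, write $N=2^j$ and let $j\to\infty$. The terms of (\ref{series}) tend to $0$.
Hence each of the $2^i$ squares $Q\times Q$, $Q\in\cD(j,i)$, contains
$(C_02^{-i}+o(1))N\ln N$ pairs $(u,v)$ with $Z_u-Z_v=\p$. By the case $i=0$, the rest of
$[0,N[^2$ contains only $o(N\ln N)$ such pairs.

Let $I,J\subset[0,N[$. With at most four exceptions, each of these squares is contained in
$I\times J$ or disjoint from it. The number of squares contained in $I\times J$ differs
from $2^i|I\cap J|/N$ by at most $2$. Thus, uniformly in $I$ and $J$,
$$\big|V(I,J,\p)-C_0|I\cap J|\ln N\big|\le(6\,C_02^{-i}+o(1))\,N\ln N.$$
Since $i$ is arbitrary, (a) follows on choosing $j$ with $N/2<n\le N$.

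(b) Use $V(Q)^2\le2(V(Q)-\E V(Q))^2+2(\E V(Q))^2$, the finiteness of (\ref{series}) for
$\p=\0$, and the bound $\E V(Q)\le Cj2^{j-i}$.

(c) For an integer $r\ge1$, ordering $r$ visits to the same site gives
$\E\sum_\el w_n(\el)^r\le r!\,n\,g_n(\0)^{r-1}$. So $\sum_j4^{-j}\max_\el w_{2^j}(\el)^r$
has finite mean. As $w_n$ increases with $n$, we get $\max_\el w_n(\el)=O(n^{2/r})$ a.s.
The last claim is given by the strong law of large numbers.
\end{proof}

{\it From now on $\omega\in\Omega_0$ is fixed}, and constants may depend on it.
Note that $\Omega_0$ does not depend on the random field.

\subsection{\bf The quenched FCLT and its variance}

For a r.f.\ $X$ as in the introduction, put $S_I=\sum_{k\in I}X_{Z_k}$, so that
$Y_n(t)=S_{[0,\lfloor nt\rfloor[}/b_n$. We say that $X$ {\it satisfies the FCLT with
variance $\sigma^2\ge0$} if, under $\mu$, $Y_n$ converges in law in $D[0,1]$ to $\sigma W$,
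where $W$ is a standard Brownian motion.\footnote{Convergence on $[0,T]$, for every integer
$T$, then follows from $Y_n(Tt)=(b_{Tn}/b_n)\,Y_{Tn}(t)$.}
By \cite[Sections 7 and 13]{Bi99} and the Cram\'er--Wold device, this is a consequence of
the two conditions below.

1) {\it Finite dimensional distributions.} For all $0=t_0<\dots<t_s=1$ and all real
$a_1,\dots,a_s$,
\begin{equation}\label{fdd}
U_n:=\sum_{i=1}^sa_i\big(Y_n(t_i)-Y_n(t_{i-1})\big)\ \Longrightarrow\
\mathcal N\Big(0,\ \sigma^2\sum_{i=1}^sa_i^2(t_i-t_{i-1})\Big).
\end{equation}

2) {\it Tightness.} With ${\rm osc}(Y_n,\delta)=\sup_{|t-t'|\le\delta}|Y_n(t)-Y_n(t')|$,
\begin{equation}\label{tight}
\lim_{\delta\to0}\ \limsup_n\ \mu\big({\rm osc}(Y_n,\delta)\ge\varepsilon\big)=0
\quad\text{for every }\varepsilon>0.
\end{equation}

Grouping the terms by sites, we can write
\begin{equation}\label{weights}
U_n=\sum_\el u_n(\el)X_\el,\qquad\text{with } |u_n(\el)|\le C\,w_n(\el)/b_n.
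\end{equation}

Suppose that the covariances $\gamma(\p)=\E_\mu(X_\p X_\0)$ are absolutely summable.
We have $\E_\mu(S_IS_J)=\sum_\p\gamma(\p)V(I,J,\p)$, and $V(I,J,\p)\le\sqrt{V(I)V(J)}$ by
the Cauchy--Schwarz inequality. In particular,
\begin{equation}\label{L2}
\|S_I\|_2^2\le C\,V(I).
\end{equation}
Also $V(I,J,\p)\le V([0,n[)\le Cb_n^2$ for $I,J\subset[0,n[$. Expanding the square,
we therefore obtain from Proposition \ref{propRW}(a), by dominated convergence in $\p$,
\begin{equation}\label{var}
\|U_n\|_2^2\to\sigma^2(X)\sum_{i=1}^sa_i^2(t_i-t_{i-1}),\qquad
\text{where }\ \sigma^2(X):=C_0\sum_\p\gamma(\p).
\end{equation}

\section{\bf Independent sceneries}\label{secInd}

In this section and the next, the $X_\el$ are iid, centered and of variance $1$.
The following lemma is a form of the Doob inequality for associated variables due to
Newman and Wright \cite{NW82}. In our situation it has a direct proof.

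\begin{lem}\label{lemMax}
Let $\z_0,\dots,\z_{m-1}$ be sites, not necessarily distinct, and let
$T_k=\sum_{i<k}X_{\z_i}$. For every $\lambda>0$,
\begin{equation}\label{max}
\mu\Big(\max_{k\le m}|T_k|\ge2\lambda\Big)\le\lambda^{-1}\,\E_\mu(|T_m|-\lambda)^+.
\end{equation}
\end{lem}

\begin{proof}
Let $H_k$ be the indicator of $\{\max_{i\le k}T_i\ge2\lambda\}$. Splitting $T_m$ at the
first time when the level $2\lambda$ is reached, we see that
$$H_mT_m\ge2\lambda H_m+\sum_{k<m}H_kX_{\z_k}.$$
Let $H_k'$ be obtained from $H_k$ by replacing the variable $X_{\z_k}$ by $0$ wherever it
occurs. Since $H_k$ is nondecreasing in this variable, $H_kX_{\z_k}\ge H_k'X_{\z_k}$.
The right side has mean $0$ by independence. Hence
$\lambda\,\E_\mu H_m\le\E_\mu[H_m(T_m-\lambda)]\le\E_\mu(T_m-\lambda)^+$.
Adding the same inequality for $-X$ gives (\ref{max}).
\end{proof}

\begin{thm}\label{thmInd}
For every $\omega\in\Omega_0$, the iid field $X$ satisfies the FCLT with variance
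$C_0=(\pi\sqrt{\det\Sigma})^{-1}$.
\end{thm}

\begin{proof}
1) {\it Finite dimensional distributions.} We use Lindeberg's theorem, as in \cite{Bo89}.
In (\ref{weights}), $\eta_n:=\max_\el|u_n(\el)|\to0$ by Proposition \ref{propRW}(c).
Moreover $\sum_\el u_n(\el)^2=\|U_n\|_2^2$ has the required limit, by (\ref{var}).
For $\varepsilon>0$, the Lindeberg sum is at most
$\|U_n\|_2^2\ \E_\mu[X_\0^2\,1_{\eta_n|X_\0|>\varepsilon}]$, which tends to $0$.
This proves (\ref{fdd}).

2) {\it Tightness.} As in the classical proof of Donsker's theorem and in \cite{NW81},
we deduce it from step 1). Let $d\ge1$ be an integer and
$\Delta_{n,i}=Y_n(i/d)-Y_n((i-1)/d)$. If ${\rm osc}(Y_n,1/d)\ge6\varepsilon$, then
$|Y_n(t)-Y_n((i-1)/d)|\ge2\varepsilon$ for some $i\le d$ and some $t\in[(i-1)/d,i/d]$.
By (\ref{max}),
$$\mu\big({\rm osc}(Y_n,1/d)\ge6\varepsilon\big)
\le\varepsilon^{-1}\sum_{i=1}^d\E_\mu(|\Delta_{n,i}|-\varepsilon)^+.$$
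As $n\to\infty$, each $\Delta_{n,i}$ converges in law to a variable $G$ of law
$\mathcal N(0,C_0/d)$. It stays bounded in $L^2$, so it is uniformly integrable.
The right side therefore tends to
$$d\,\varepsilon^{-1}\,\E(|G|-\varepsilon)^+\le d\,\varepsilon^{-4}\,\E G^4
=\frac{3\,C_0^2}{d\,\varepsilon^4}.$$
Letting $d\to\infty$ gives (\ref{tight}).
\end{proof}

\section{\bf Moving averages}\label{secMA}

Let $(a_\q)_{\q\in\Z^2}$ be real and absolutely summable, and put
$\Xi_\el=\sum_\q a_\q X_{\el-\q}$.

\begin{thm}\label{thmMA}
For every $\omega\in\Omega_0$, the field $\Xi$ satisfies the FCLT with variance
$C_0(\sum_\q a_\q)^2$.
\end{thm}

\begin{proof}
Let $Y_n^\q$ be the process attached to the iid field $(X_{\el-\q})_\el$, and put
$M_{n,\q}=\sup_t|Y_n^\q(t)-Y_n^\0(t)|$. The process attached to $\Xi$ is
$\sum_\q a_\q Y_n^\q$. Its uniform distance to $(\sum_\q a_\q)Y_n^\0$ is at most
$\sum_\q|a_\q|M_{n,\q}$. By Theorem \ref{thmInd}, it is enough to show that this sum
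tends to $0$ in probability.

Fix $\q$. The covariances of the field $(X_{\el-\q}-X_\el)_\el$ have sum $0$. By
(\ref{var}), $Y_n^\q(t)-Y_n^\0(t)\to0$ in $L^2$ for each $t$. Both processes satisfy
(\ref{tight}), so $M_{n,\q}\to0$ in probability.

It remains to bound the tail of the sum uniformly in $n$. Since
$(|x|-\lambda)^+\le x^2/4\lambda$, (\ref{max}) gives
$\mu(\max_k|T_k|\ge y)\le\|T_m\|_2^2/y^2$ for $y>0$. Hence
$\E_\mu\max_k|T_k|\le2\|T_m\|_2$. It follows that
$\E_\mu M_{n,\q}\le4\sqrt{V([0,n[)}/b_n\le C$ for all $n\ge2$ and all $\q$. So
$\sum_{|\q|>L}|a_\q|M_{n,\q}$ has mean at most $C\sum_{|\q|>L}|a_\q|$,
which tends to $0$ as $L\to\infty$.
\end{proof}

\section{\bf Cumulants and a sufficient condition for the FCLT}\label{secCum}

Cumulants were applied to group endomorphisms by Leonov \cite{Le60}, and to sums along a
r.w.\ in \cite{CC17}. For bounded complex random variables $\xi_1,\dots,\xi_r$ and
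$J\subset\{1,\dots,r\}$, put $\mom(J)=\E_\mu\prod_{i\in J}\xi_i$, with $\mom(\emptyset)=1$.
The joint cumulant is the multilinear form
$$\kappa(\xi_1,\dots,\xi_r)=\sum_\Pi(-1)^{|\Pi|-1}(|\Pi|-1)!\prod_{J\in\Pi}\mom(J),$$
the sum being over the partitions $\Pi$ of $\{1,\dots,r\}$. We write
$\kappa_r(\xi)=\kappa(\xi,\dots,\xi)$. Three standard facts will be used.

(K1) The cumulant vanishes if there is a partition $P_1,\dots,P_s$, with $s\ge2$, such that
$\mom(J)=\prod_k\mom(J\cap P_k)$ for all $J$, that is, if these moments are those of
independent groups of variables.

(K2) For $\xi$ real and centered, $\|\xi\|_4^4=3\|\xi\|_2^4+\kappa_4(\xi)$.

(K3) If $U_n$ is real and centered, $\|U_n\|_2^2\to v$ and $\kappa_r(U_n)\to0$ for all
$r\ge3$, then $U_n\Longrightarrow\mathcal N(0,v)$. This is the method of moments.

\begin{prop}\label{propCum}
Let $X$ be a bounded, centered, strictly stationary real r.f.\ with absolutely summable
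covariances. Suppose that, for all $r\ge3$ and $\varepsilon>0$,
\begin{equation}\label{hypCum}
\Gamma_r(L):=\sum_{|\el_2|,\dots,|\el_r|\le L}
|\kappa(X_\0,X_{\el_2},\dots,X_{\el_r})|=O(L^\varepsilon).
\end{equation}
Then, for every $\omega\in\Omega_0$, $X$ satisfies the FCLT with variance $\sigma^2(X)$.
\end{prop}

\begin{proof}
Let $u$ be a function on $\Z^2$ with $|u|\le w_n$. By Proposition \ref{propRW}(c), its
support has diameter at most $Cn$ and $\max|u|=O(n^\varepsilon)$ for every $\varepsilon>0$.
Multilinearity and stationarity give, for $r\ge3$,
\begin{equation}\label{cumBound}
\Big|\kappa_r\Big(\sum_\el u(\el)X_\el\Big)\Big|
\le(\max|u|)^{r-1}\,\Gamma_r(Cn)\sum_\el|u(\el)|\le C\sqrt n\,\sum_\el|u(\el)|,
\end{equation}
where $C$ depends neither on $n$ nor on $u$.

1) {\it Finite dimensional distributions.} By (\ref{weights}) and (\ref{cumBound}),
$\kappa_r(U_n)=O(n^{3/2}b_n^{-r})$, which tends to $0$ for $r\ge3$. So (\ref{fdd})
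follows from (\ref{var}) and (K3).

2) {\it Tightness.} We use Kolmogorov's dyadic chaining. Let $2^{j-1}<n\le2^j$ and
$M_i=\max_{Q\in\cD(j,i)}|S_Q|$. By (K2), (\ref{L2}), (\ref{cumBound}) at time $2^j$, and
Proposition \ref{propRW}(b),
$$\|M_i\|_4^4\le\sum_{Q\in\cD(j,i)}\|S_Q\|_4^4
\le C\sum_{Q\in\cD(j,i)}\big(V(Q)^2+2^{j/2}|Q|\big)\le C\,2^{-i/2}\,b_n^4.$$
Let $k\le j$ and $|t-t'|\le2^{-k}$. Then $b_n|Y_n(t)-Y_n(t')|=|S_I|$ for an interval
$I\subset[0,2^j[$ of length at most $2^{j-k}$. This interval is the disjoint union of its
maximal dyadic subintervals, and there are at most two of each length. Therefore
$$\|{\rm osc}(Y_n,2^{-k})\|_4\le\frac2{b_n}\sum_{i=k}^j\|M_i\|_4\le C\,2^{-k/8},$$
which implies (\ref{tight}).
\end{proof}

\section{\bf Commuting automorphisms of a torus}\label{secAlg}

Let $A_1,A_2\in GL(\rho,\Z)$ be commuting matrices. They act on $E=\T^\rho$ and preserve
its Haar measure $\mu$. Put $A^\el=A_1^{\ell^1}A_2^{\ell^2}$. The action is assumed totally
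ergodic, which means that
\begin{equation}\label{erg}
1\text{ is not an eigenvalue of }A^\el\text{ when }\el\ne\0.
\end{equation}
Let $B_1,B_2,B^\el$ be the transposed matrices. The characters
$\chi_v(x)=e^{2\pi i\langle v,x\rangle}$, $v\in\Z^\rho$, satisfy
$\chi_v\circ A^\el=\chi_{B^\el v}$. So the moments of these functions are governed by
equations of the form $\sum_iB^{\el_i}v_i=0$.

Below, $L\ge3$ is an integer, and the {\it diameter} of a tuple $(\el_1,\dots,\el_s)$ is
$\max_{i,k}|\el_i-\el_k|$.

\subsection{\bf An elementary count for unit equations}

Let $K$ be a number field of degree $d$. Let $\alpha_1,\alpha_2$ be units of its ring of
integers such that $\el\mapsto\alpha^\el=\alpha_1^{\ell^1}\alpha_2^{\ell^2}$ is injective.
For $x\in K^*$, put $\Log x=(\ln|\tau(x)|)_\tau$, where $\tau$ runs over the embeddings of
$K$ into $\C$. We give $\R^d$ the maximum norm. Two classical facts are needed.

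(N1) {\it If $x\in K^*$ is an algebraic integer and $|\tau(x)|\le e^R$ for all $\tau$, then
$\|\Log x\|\le dR$.} Indeed, the norm of $x$ is a nonzero integer, so the coordinates of
$\Log x$ have a nonnegative sum.

(N2) {\it There is $c>0$ such that $\|\Log\alpha^\el\|\ge c|\el|$ for all $\el$.}
Otherwise the linear extension of $\el\mapsto\Log\alpha^\el$ to $\R^2$ would vanish on a
line. The lattice points within distance $1$ of this line would give infinitely many
algebraic integers of $K$ with uniformly bounded conjugates. This is impossible, because
their minimal polynomials have bounded degrees and bounded integer coefficients.

The next lemma is our substitute for the much stronger theorem of \cite{ESS02}.
Its proof is a version of the gap principle which is used to count small solutions in
Diophantine problems, followed by the usual induction over subspaces
(cf.\ \cite{Sc89,ESS02}).

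\begin{lem}\label{lemUnit}
Let $s\ge2$ and let $a_1,\dots,a_s\in K$ be not all zero. There is a set $D\subset\Z^2$
with at most $C(\ln L)^{s-2}$ elements such that every solution of
\begin{equation}\label{unit}
a_1\alpha^{\el_1}+\dots+a_s\alpha^{\el_s}=0
\end{equation}
of diameter at most $L$ satisfies $\el_i-\el_k\in D$ for some $i\ne k$.
The constant $C$ depends only on $K,\alpha_1,\alpha_2$ and $s$.
\end{lem}

\begin{proof}
For $s=2$, there is at most one possible value of $\el_1-\el_2$. We argue by induction,
with $s=m+1\ge3$. We may assume that no $a_i$ is zero, since otherwise the induction
hypothesis applies. After a division and a translation, we may also assume that $a_s=-1$
and $\el_s=\0$. The equation becomes
$$a_1\alpha^{\el_1}+\dots+a_m\alpha^{\el_m}=1,\qquad(\el_1,\dots,\el_m)\in[-L,L]^{2m}.$$

For an integer $R\ge1$, the {\it cube} of side $R$ and corner $(\q_1,\dots,\q_m)\in\Z^{2m}$
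is the set of lattice points with $\el_i-\q_i\in[0,R[^2$ for all $i$. Call it {\it full}
if it contains $m$ solutions $(\el_1^{(k)},\dots,\el_m^{(k)})$, $1\le k\le m$, whose
vectors $(\alpha^{\el_1^{(k)}},\dots,\alpha^{\el_m^{(k)}})$ are linearly independent
in $K^m$.

1) {\it There are few full cubes of a given side.} For a full cube, the nonzero numbers
$y_i=a_i\alpha^{\q_i}$ solve the nonsingular linear system
$$\sum_{i=1}^m\alpha^{\el_i^{(k)}-\q_i}\,y_i=1,\qquad1\le k\le m.$$
Its coefficients are algebraic integers whose conjugates have modulus at most $e^{CR}$.
By Cramer's rule, $y_i$ is a quotient of two nonzero algebraic integers with the same
property, for a larger $C$. By (N1),
$$\|\Log a_i+\Log\alpha^{\q_i}\|\le CR.$$
Take a second full cube of side $R$, with corner $(\q_1',\dots,\q_m')$. Subtraction
eliminates $\Log a_i$, and (N2) gives $|\q_i-\q_i'|\le CR$ for all $i$. Hence a family of
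disjoint full cubes of side $R$ has at most $C_1$ members, where $C_1$ depends neither on
$R$ nor on the $a_i$.

2) {\it Subdivision.} Start from a cube of side $2^j\le4L$ which contains all lattice
points of $[-L,L]^{2m}$. Whenever a cube is full, split it into $4^m$ cubes of half the
side. A cube of side $1$ is a single point, so it is not full, as $m\ge2$. By step 1),
at most $C_1j$ cubes are split. We end with a partition into at most $C\ln L$ cubes,
none of them full.

In each of these cubes, the vectors $(\alpha^{\el_1},\dots,\alpha^{\el_m})$ of the
solutions lie in a hyperplane through the origin of $K^m$. They thus satisfy a common
nontrivial equation of type (\ref{unit}) with $s-1$ terms. We take for $D$ the union of
the sets which the induction hypothesis attaches to these equations.
\end{proof}

\begin{lem}\label{lemVec}
The conclusion of Lemma \ref{lemUnit} holds for the equation
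$B^{\el_1}v_1+\dots+B^{\el_s}v_s=0$, where $v_1,\dots,v_s\in\Z^\rho$ are not all zero,
with a constant depending only on $A_1,A_2$ and $s$.
\end{lem}

\begin{proof}
Let $K$ be the field generated by the eigenvalues of $B_1$ and $B_2$. These eigenvalues
are units, since $B_1,B_2\in GL(\rho,\Z)$. The vectors $B^\el v_i$, for $\el\in\Z^2$ and
$i\le s$, span a nonzero invariant subspace $\mathcal W$ of $K^\rho$. The operators induced
by $B_1,B_2$ on the dual of $\mathcal W$ commute and have their eigenvalues in $K$, so they
have a common eigenvector. This is a nonzero linear form $\psi:\mathcal W\to K$ such that
$\psi\circ B^\el=\alpha^\el\psi$, where $\alpha_1,\alpha_2$ are eigenvalues of $B_1,B_2$.

As $\alpha^\el$ is an eigenvalue of $B^\el$, the map $\el\mapsto\alpha^\el$ is injective by
(\ref{erg}). The numbers $a_i=\psi(v_i)$ are not all zero, for otherwise $\psi$ would vanish
on $\mathcal W$. Applying $\psi$ to the equation gives (\ref{unit}). Only finitely many
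pairs $(\alpha_1,\alpha_2)$ can occur, so the constant does not depend on the $v_i$.
\end{proof}

\subsection{\bf Cumulants of characters}

\begin{lem}\label{lemChar}
Let $r\ge2$ and $v_1,\dots,v_r\in\Z^\rho$. There are at most $C(\ln L)^{r^2}$ tuples
$(\el_1,\dots,\el_r)$ of diameter at most $L$ such that $\el_1=\0$ and
$$\kappa(\chi_{v_1}\circ A^{\el_1},\dots,\chi_{v_r}\circ A^{\el_r})\ne0.$$
The constant $C$ depends only on $A_1,A_2$ and $r$.
\end{lem}

\begin{proof}
Call these tuples {\it active}. A {\it pattern} is a partition $P_1,\dots,P_s$ of
$\{1,\dots,r\}$, together with prescribed values of the differences $\el_i-\el_{i'}$ for
$i,i'$ in the same block. Fix a pattern with $s\ge2$ blocks. We claim that every active
tuple which follows it also follows one of at most $C(\ln L)^r$ patterns with $s-1$ blocks.

For such a tuple, put $\q_k=\el_{\min P_k}$. For $J\subset\{1,\dots,r\}$, the vectors
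$$v_k(J)=\sum_{i\in J\cap P_k}B^{\el_i-\q_k}v_i\in\Z^\rho,\qquad1\le k\le s,$$
are determined by the pattern. The moment $\mom(J)$ equals $1$ if
\begin{equation}\label{blocks}
B^{\q_1}v_1(J)+\dots+B^{\q_s}v_s(J)=0,
\end{equation}
and $0$ otherwise. Likewise $\mom(J\cap P_k)$ equals $1$ if $v_k(J)=0$, and $0$ otherwise.
By (K1), there must be a set $J$ for which (\ref{blocks}) holds while the $v_k(J)$ are not
all zero.

By Lemma \ref{lemVec}, some difference $\q_k-\q_{k'}$, $k\ne k'$, then belongs to a set of
at most $C(\ln L)^r$ elements, and this set is determined by the pattern and by $J$.
The choice of $J,k,k'$ and of this difference defines a pattern in which $P_k$ and $P_{k'}$
are merged. This proves the claim.

Apply the claim $r-1$ times, starting from the partition into singletons. Since $\el_1=\0$,
a pattern with one block determines the tuple, and the bound follows.
\end{proof}

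\subsection{\bf The quenched FCLT on the torus}

Let $AC_0(\T^\rho)$ be the space of real functions $f=\sum_vc(v)\chi_v$ with $c(0)=0$ and
$\|f\|_c:=\sum_v|c(v)|<\infty$.

\begin{thm}\label{thmAlg}
Assume (\ref{erg}) and let $f\in AC_0(\T^\rho)$. For every $\omega\in\Omega_0$, the field
$X_\el=f\circ A^\el$ satisfies the FCLT with variance
$C_0\sum_\p\int f\cdot f\circ A^\p\,d\mu$.
\end{thm}

\begin{proof}
We check the hypotheses of Proposition \ref{propCum}. The field is bounded, centered and
strictly stationary. For $v\ne0$, the vectors $B^\p v$, $\p\in\Z^2$, are distinct by
(\ref{erg}). Hence
$$\sum_\p|\gamma(\p)|\le\sum_{v\ne0}|c(v)|\sum_\p|c(-B^\p v)|\le\|f\|_c^2.$$
Next, expand each argument of the cumulant in (\ref{hypCum}) in its absolutely convergent
Fourier series. A cumulant of $r$ characters is bounded by a constant depending only
on $r$. So Lemma \ref{lemChar}, applied with diameter $2L$, gives
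$$\Gamma_r(L)\le C\,\|f\|_c^r\,(\ln2L)^{r^2},$$
and (\ref{hypCum}) holds.
\end{proof}

\begin{rem}
Theorem 6.3 of \cite{CC19} is worded for a reduced walk, whose steps are only required to
generate a subgroup $H$ of finite index in $\Z^2$. This case is covered as well. A basis
of $H$ identifies it with $\Z^2$, the walk becomes aperiodic, and the action of $H$ still
satisfies (\ref{erg}). Theorem \ref{thmAlg} then gives the FCLT with variance
$[\Z^2:H]\,C_0\sum_{\p\in H}\gamma(\p)$.
\end{rem}

\end{document}
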